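\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frat}{Frat}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\KK}{\mathbb{K}}

\title{On profinite groups with a rational probabilistic zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Detomi and Lucchini that the probabilistic zeta function of a finitely generated profinite group is rational if and only if the group has finitely many maximal open subgroups. This function is an infinite product of Dirichlet polynomials, the totients of the chief factors. By a non-archimedean argument, we show that rationality forces almost all of them to factor in a very special way. The totient of the Boolean interval above a Borel subgroup then excludes nearly all groups of Lie type, and a sign argument excludes the remaining factors. The proof uses the classification of finite simple groups.
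\end{abstract}

\maketitle

\section{Introduction}

Hall \cite{hal} counted the generating tuples of a finite group by M\"obius inversion on its subgroup lattice. Balodi and Palcoux \cite{bp} applied this to an interval $[H,G]$ of finite groups, and deduced the existence of certain irreducible representations from the non-vanishing of a totient, that is, of a sum of indices weighted by the M\"obius function. We investigate here a non-vanishing problem for the same kind of sums in an infinite group.

Throughout the paper, $G$ is a finitely generated profinite group. It has finitely many open subgroups of each index, and $\mu$ denotes the M\"obius function of the lattice of open subgroups.

\begin{definition}[\cite{bos,man}]
The \emph{probabilistic zeta function} of $G$ is the inverse of the formal Dirichlet series
$$P_G(s)=\sum_{u\ge 1}a_u(G)\,u^{-s},\qquad a_u(G)=\sum_{|G:H|=u}\mu(H,G).$$
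It is called \emph{rational} if $P_G$ is a quotient of two Dirichlet polynomials.
\end{definition}

If $\mu(H,G)\neq0$, then $H$ is an intersection of maximal subgroups \cite{hal}. So $P_G$ is a Dirichlet polynomial when $G/\Frat(G)$ is finite. The converse is not clear, because subgroups of the same index may cancel in $a_u(G)$.

\begin{conjecture}[Detomi--Lucchini, see \cite{dl1,dl2,du2}]\label{conj}
If $P_G$ is rational, then $G/\Frat(G)$ is finite.
\end{conjecture}

Detomi and Lucchini proved it for prosolvable groups \cite{dl1}, and when almost all the nonabelian composition factors are alternating \cite{dl2}. Dung and Lucchini proved it when almost all of them are of the form $L_2(p)$ \cite{du1}, when almost all are of Lie type in one fixed characteristic, and when almost all are sporadic \cite{du2}. These proofs select indices whose coefficients are negative for every group of the family considered, and the selection depends on the family. To our knowledge the general case has remained open. We prove it with no assumption on the composition factors.

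\begin{theorem}\label{main}
For a finitely generated profinite group $G$, the following are equivalent:
\begin{itemize}
\item[(1)] $P_G$ is rational;
\item[(2)] $a_u(G)=0$ for all but finitely many $u$;
\item[(3)] $G$ has finitely many maximal open subgroups, i.e.\ $G/\Frat(G)$ is finite.
\end{itemize}
\end{theorem}

Only $(1)\Rightarrow(3)$ needs a proof. We keep only the intersections of maximal subgroups, separate the terms according to their divisibility by a prime, and compute on a Boolean interval, such as the one above a Borel subgroup, which is also considered in \cite{bp}. The obstacle is that $P_G$ is an infinite product $\prod_iP_i$, and that terms coming from different chief factors may cancel. For instance $(1-z)\prod_{k\ge0}(1+z^{2^k})=1$. So we first compare the \emph{zeros} of the $P_i$, in a non-archimedean disc, where they cannot cancel. Signs are used only at the end.

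Section \ref{prelim} contains basics on Dirichlet series, supplements and simple groups. In Section \ref{products} we study rational infinite products, without any group theory. In Section \ref{totients} we study the totient of one nonabelian chief factor, and Section \ref{proof} proves Theorem \ref{main}.

Several ingredients come from earlier work. The passage to polynomials in several variables, with some variables set to zero, is used in \cite{dlm,pat}, and the latter studies the parabolic part of $P_i$. The factorization of $P_G$, the use of the Skolem--Mahler--Lech theorem, Lemma \ref{positive}, and the final selection of a least index divisible by a largest prime all come from \cite{dl1,dl2,du2}. The main new steps are Propositions \ref{binomial} and \ref{allsplit}.

\tableofcontents

\section{Preliminaries}\label{prelim}

\subsection{Dirichlet series}
``Almost all'' means all but finitely many. For a set of primes $\rho$, a \emph{$\rho$-number} is a positive integer with all its prime divisors in $\rho$. We write $v_r$ for the $r$-adic valuation, and $\pi(u)$ for the set of prime divisors of $u$ (or of $|u|$, for a group).

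We identify formal Dirichlet series over $\mathbb C$ with power series in the variables $x_t=t^{-s}$, $t$ prime. The Dirichlet polynomials then form a unique factorization domain. The \emph{support} $\supp F$ is the set of $u$ such that $u^{-s}$ has a nonzero coefficient in $F$. We call $F$ \emph{normalized} if its constant term is $1$, and factors of normalized polynomials are always taken normalized. The degree $\deg_r$ in $x_r$ is additive on products.

Let $F^\rho$ be the part of $F$ supported on $\rho$-numbers, and $F^{(r)}$ the part supported on integers prime to $r$. Both operations set variables to zero, so they respect products, finite or infinite.

\begin{definition}
A normalized polynomial $F$ is \emph{split} if $F^{(r)}$ divides $F$ for every prime $r$. A \emph{binomial} is a polynomial $1-cb^{-s}$ with $c\ne0$ and $b>1$.
\end{definition}

If $F^{(r)}$ does not divide $F$, then $F$ has an irreducible factor $f$ with $f^{(r)}\notin\{1,f\}$. A normalized polynomial supported on the powers of one integer is a product of binomials.

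If a rational series is written $U/V$ with coprime polynomials, then $V$ has a nonzero constant term, because the completion of a Noetherian local ring is faithfully flat. Such a series involves only the variables of $U$ and $V$.

\begin{lemma}\label{dilate}
If $F$ is normalized and irreducible, then $F(ns)$ is squarefree and all its irreducible factors have the same support. Hence, if $F$ is normalized of total degree $D$, no irreducible factor of $F(ns)$ has multiplicity greater than $D$.
\end{lemma}
\begin{proof}
The map $(x_t)\mapsto(x_t^n)$ is an unramified Galois covering of the torus. So the preimage of an irreducible hypersurface is reduced, and its components are permuted transitively by multiplying the variables by $n$th roots of unity.
\end{proof}

\subsection{The totient of a chief factor}
Let $L$ be a finite group and $N$ a minimal normal subgroup. A \emph{supplement} is a subgroup $H$ with $HN=L$. The \emph{totient} of $N$ is
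$$P_{L,N}(s)=\sum_{HN=L}\mu(H,L)\,|L:H|^{-s}.$$
A proper supplement $H$ is called \emph{useful} if $\mu(H,L)\neq0$. It is then an intersection of maximal supplements. If all the useful supplements of index $u$ are maximal, and there is one, then $u^{-s}$ has a negative coefficient. If $N$ is abelian, every proper supplement is maximal and $P_{L,N}=1-c|N|^{-s}$, with $c\ge0$ the number of complements.

Suppose that $N=S_1\times\dots\times S_n$ with $T=S_1$ nonabelian simple. A supplement $H$ permutes the $S_j$ transitively. It is of \emph{product type} if $H\cap N=\prod_j(H\cap S_j)$, and then $|L:H|=|T:H\cap T|^n$. A subgroup of $T$ is \emph{stable} if its $T$-conjugacy class is invariant under $N_L(T)$. For any supplement $H$, the subgroup $H\cap T$ is stable.

\begin{lemma}\label{supp}
\begin{itemize}
\item[(1)] A useful supplement either has index divisible by $|T|^{\lceil n/2\rceil}$, or is of product type together with all its maximal overgroups.
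\item[(2)] If $M$ is a maximal supplement of product type, then $M\cap T$ is maximal among the proper subgroups of $T$ normalized by $N_M(T)$.
\item[(3)] A stable subgroup $1<K<T$ is contained in a maximal supplement of product type.
\item[(4)] If $r\in\pi(T)$, then $P_{L,N}^{(r)}=F(ns)$ with $F\ne1$ supported on divisors of $|T|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M$ be a maximal supplement. If $M\cap N$ has proper projections to the $S_j$, then $M$ normalizes their product, so $M$ is of product type by maximality. The same argument gives (2). Otherwise $M\cap N$ is a product of $n/b$ full diagonal subgroups for some $b\ge2$, so $M\cap T=1$ and $|L:M|=|T|^{n-n/b}$. Since product type is preserved by intersection, (1) follows.

For (3), choose an $L$-conjugate $K_j\le S_j$ of $K$ for each $j$, with $K_1=K$. The $N$-class of $\prod K_j$ is $L$-invariant, so its normalizer is a proper supplement. A maximal overgroup meets $T$ nontrivially, hence is of product type.

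The form of $P^{(r)}_{L,N}$ follows from (1). By (3) applied to a Sylow $r$-subgroup, some proper supplement has index prime to $r$, and those of least such index are maximal. So $F\ne1$.
\end{proof}

If $M_1,M_2$ are distinct maximal supplements of product type containing a supplement $H$, then $M_1\cap T\ne M_2\cap T$, because $M_k$ is generated by $H$ and $M_k\cap T$.

\subsection{Simple groups}\label{simple}
We regard $Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$, $U_4(2)$, $L_3(2)$ as $A_6$, $U_3(3)$, $L_2(8)$, $PSp_4(3)$, $L_2(7)$, and the Tits group as sporadic. Let $T$ be of Lie type with field parameter $q=p^a$, and put $e=ah$, with $h$ as follows.
$$\begin{array}{c|cccccc}
T& L_d& U_d\ (d\text{ odd})& U_d\ (d\text{ even})& PSp_{2l},\ \Omega_{2l+1},\ P\Omega^-_{2l}& P\Omega^+_{2l}\\ \hline
h& d&2d&2d-2&2l&2l-2
\end{array}$$
$$\begin{array}{c|ccccc}
T& {}^2B_2& G_2,\ {}^2G_2& {}^3D_4,\ F_4,\ {}^2F_4,\ E_6& {}^2E_6,\ E_7& E_8\\ \hline
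h&4&6&12&18&30
\end{array}$$
A \emph{top prime} of $T$ is a prime $r$ modulo which $p$ has order $e$. Then $r\equiv1\pmod e$, and by the order formulas, $r$ divides $|T|$ but not the order of any proper parabolic subgroup. By Zsigmondy's theorem a top prime exists unless $T=L_2(p)$ or $p^e=2^6$. So it exists for every group of Lie type outside the following class.

\begin{definition}
The class $\cX$ consists of the simple alternating groups, the sporadic groups, the groups $L_2(p)$ with $p\ge5$ prime, and $L_2(8)$, $L_3(4)$, $L_6(2)$, $U_3(3)$, $U_3(5)$, $Sp_6(2)$, $\Omega_8^+(2)$.
\end{definition}

We use the following standard results.
\begin{itemize}
\item (Tits, see \cite[\S2.6]{gls}) A proper subgroup of $T$ containing a Sylow $p$-subgroup lies in a proper parabolic subgroup.
\item (Borel--Tits, see \cite[\S3.1]{gls}) The normalizer of a $p$-subgroup $Q\neq1$ of $T$ lies in a proper parabolic subgroup invariant under every automorphism normalizing $Q$.
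\item (Jordan, see \cite{dm}) A transitive group of degree $m$ containing a cycle of prime length $t$, with $m/2<t\le m-3$, contains $A_m$.
\item (Siegel \cite{sie}) If $\Phi\in\mathbb Z[X]$ has at least two distinct roots, the largest prime factor of $\Phi(m)$ tends to infinity with $m$.
\item (Skolem--Mahler--Lech \cite{lech}) The zero set of a complex linear recurrence sequence is eventually periodic.
\end{itemize}

\section{Rational infinite products}\label{products}

\subsection{Zeros in a non-archimedean disc}

\begin{lemma}\label{disc}
Let $\cR\supseteq\mathbb C$ be a unique factorization domain with fraction field $\KK$. Let $(Q_i)$ be a family in $\cR[z]$, with $Q_i(0)\neq0$, such that:
\begin{itemize}
\item[(1)] for each $k$, we have $Q_i\equiv Q_i(0)\pmod{z^k}$ for almost all $i$;
\item[(2)] for some $D$, no $Q_i(0)$ is divisible by the $D$th power of a prime of $\cR$.
\end{itemize}
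Suppose that $VE\prod_i\big(Q_i/Q_i(0)\big)=U$ in $\KK[[z]]$, with $U,V\in\KK[z]$ and $E\in\cR[[z]]$. Let $f\in\cR[z]$ be irreducible of positive degree, with $f(0)$ neither zero nor a unit. If $f$ divides $k$ of the $Q_i$, then $f^k$ divides $U$ in $\KK[z]$.
\end{lemma}
\begin{proof}
Choose a prime $y$ of $\cR$ dividing $f(0)$, and extend the $y$-adic absolute value to a complete algebraically closed field containing $\KK$. Some coefficient of $f$ has absolute value $1$, while $|f(0)|<1$. By the Newton polygon, $f$ has a root $z_0$ with $|z_0|<1$.

Fix $\theta$ with $|z_0|<\theta<1$, and consider the Banach algebra of series $\sum c_jz^j$ with $|c_j|\theta^j\to0$, normed by $\max|c_j|\theta^j$. It contains $E$. If $Q_i\equiv Q_i(0)\pmod{z^j}$, then $Q_i/Q_i(0)-1$ has norm at most $|y|^{-D}\theta^j$. So the product converges in this algebra, and so does each of its subproducts. Hence $U$ vanishes at $z_0$ to order at least $k$. As $f$ is irreducible over $\KK$, the result follows.
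\end{proof}

\subsection{Edges}\label{edges}
Let $\rho$ be a finite set of at least two primes, and $\Gamma$ the multiplicative group it generates. Let $\Omega$ be a finite nonempty set of $\rho$-numbers greater than $1$. Choose an extreme ray of the cone spanned by their exponent vectors, and a rational linear form exposing it. We get an integer $b>1$, not a perfect power, and a surjective homomorphism $\lambda:\Gamma\to\mathbb Z$, such that $\Omega$ contains a power of $b$, $\lambda(b)=0$, and $\lambda(u)>0$ for each $u\in\Omega$ which is not a power of $b$. We call $(b,\lambda)$ an \emph{edge} of $\Omega$.

The Laurent polynomial ring $\mathbb C[\Gamma]$ is then $\cR[z,z^{-1}]$, where $\cR=\mathbb C[\ker\lambda]$ and $z$ is a monomial with $\lambda=1$. We write $F_k$ for the part of $F$ supported on $\lambda^{-1}(k)$.

\begin{lemma}\label{line}
If a rational series $\Phi$ in the variables $x_t$, $t\in\rho$, is not a polynomial, then there are $\rho$-numbers $u$ and $w>1$ with $uw^j\in\supp\Phi$ for all $j\ge0$.
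\end{lemma}
\begin{proof}
Write $\Phi=U/V$ with $U,V$ coprime and $V\ne1$ normalized. Take an edge $(b,\lambda)$ of $\supp V\setminus\{1\}$. Then $V\in\cR[z]$, and $V_0$ is a nonconstant polynomial in $b^{-s}$. Moreover $\lambda$ is bounded below on $\supp\Phi$.

Suppose that every $\Phi_k$ is a polynomial. Then $z^j\Phi\in\cR[[z]]$ for some $j$. Choose a maximal ideal $\mathfrak m$ of $\cR$ containing $V_0$, and let $\mathcal O$ be the localization of $\cR[z]$ at $(\mathfrak m,z)$. Then $V$ divides $z^jU$ in the completion of $\mathcal O$, hence in $\mathcal O$. This is impossible, since $V$ is a non-unit of $\mathcal O$ and is coprime to $z^jU$.

So there is a least $k$ such that $\Phi_k$ is not a polynomial, and $V_0\Phi_k=U_k-\sum_{j\ge1}V_j\Phi_{k-j}$ is a polynomial. Thus $\supp\Phi_k$ lies in finitely many sets $\{u_0b^j: j\ge0\}$, along each of which the coefficients eventually satisfy a linear recurrence. One of these sequences is not eventually zero, and the Skolem--Mahler--Lech theorem applies.
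\end{proof}

\begin{lemma}\label{initial}
Let $R$ be a normalized rational series, and $\lambda$ a real-valued function with $\lambda(uv)=\lambda(u)+\lambda(v)$, nonnegative on $\supp R$. If the part $R_0$ of $R$ on which $\lambda=0$ is supported on powers of $b$, then $R_0$ is a rational function of $b^{-s}$.
\end{lemma}
\begin{proof}
Write $VR=U$. The parts on which $\lambda$ is least satisfy $V_{\min}R_0=U_{\min}$. Restrict this identity to one coset of $b^{\mathbb Z}$ meeting $\supp V_{\min}$.
\end{proof}

\begin{proposition}\label{binomial}
Let $(F_i)$ be a family of normalized irreducible polynomials of bounded total degree in finitely many variables. Let $(n_i)$ be positive integers, each value occurring finitely often. Suppose that $V\prod_iF_i(n_is)=U$ with nonzero polynomials $U,V$. Then almost all the $F_i$ are binomials. If $F_i$ is not a binomial, then $F_i(n_is)$ and $U$ have a common irreducible factor which is not a binomial.
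\end{proposition}
\begin{proof}
We use induction on the size of the finite set $\Omega=\bigcup_i\supp F_i\setminus\{1\}$, the empty case being trivial. Take $\rho$ covering all the variables involved, and an edge $(b,\lambda)$ of $\Omega$. Put $Q_i=F_i(n_is)\in\cR[z]$ and $R=\prod Q_i$. By Lemma \ref{initial}, $R_0=\prod Q_i(0)$ is a rational function of $b^{-s}$.

Partition the indices into the set $J_1$ where $Q_i(0)=1$, the set $J_2$ where $Q_i(0)=Q_i$, and the rest $J_3$. For $i\in J_2$, the polynomial $F_i$ is a binomial. For $i\in J_3$, let $f$ be an irreducible factor of $Q_i$. The irreducible factors of $Q_i$ have equal supports (Lemma \ref{dilate}), and the least value of $\lambda$ on a support is additive on products. So $f\in\cR[z]$, $f$ has positive degree in $z$, and $f(0)$ is a nonconstant normalized polynomial in $b^{-s}$. In particular $f$ is not a binomial.

After multiplication by a power of $z$, the identity $VR_0\prod(Q_i/Q_i(0))=U$ satisfies the hypotheses of Lemma \ref{disc} with $E=1$. Indeed (1) holds since $Q_i\equiv Q_i(0)\pmod{z^{n_i}}$, and (2) holds by Lemma \ref{dilate}. By that result and Gauss's lemma, if $f$ divides $k$ of the $Q_i$, then $f^k$ divides $U$. Hence $J_3$ is finite, and the last assertion holds on $J_3$.

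Now $\prod_{J_2}Q_i=R_0/\prod_{J_3}Q_i(0)=C_1/C_2$, with normalized polynomials $C_1,C_2$ in $b^{-s}$. So
$$\Big(VC_1\prod_{J_3}Q_i\Big)\prod_{J_1}Q_i=UC_2 .$$
For $i\in J_1$, the support of $F_i$ contains no nontrivial power of $b$, so induction applies. The irreducible factors of $C_2$ being binomials, the result follows.
\end{proof}

\subsection{One variable}
The next lemma is a case of a result of \cite{dl1}. We include a short proof.

\begin{lemma}\label{positive}
Let $\tau$ be a finite set of primes, $c_i>0$ real numbers, and $n_i$ $\tau$-numbers, each value occurring finitely often. If $\prod_i(1-c_iz^{n_i})$ is rational, then the product is finite.
\end{lemma}
\begin{proof}
Write the product as $\prod_\alpha(1-\alpha z)^{\epsilon_\alpha}$, with finitely many $\alpha \ne 0$ and $\epsilon_\alpha\in\mathbb Z$. With $\gamma_i=c_i^{1/n_i}>0$, logarithmic differentiation gives
$$\sum_{n_i\mid k}n_i\gamma_i^k=\sum_\alpha\epsilon_\alpha\alpha^k\qquad(k\ge1).$$
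Fix a $\tau$-number $k_0$, let $m=\prod_{t\in\tau}t$, and take $k=k_0(1+jm)$. Then $n_i\mid k$ if and only if $n_i\mid k_0$. Distinct exponential functions of $j$ are linearly independent, so for each $\gamma>0$,
$$\sum_{n_i\mid k_0,\ \gamma_i=\gamma}n_i=\sum_{(\alpha/\gamma)^{k_0m}=1}\epsilon_\alpha(\alpha/\gamma)^{k_0}.$$
Summing over $\gamma$ gives $\sum_{n_i\mid k_0}n_i\le\sum_\alpha|\epsilon_\alpha|$, a bound independent of $k_0$.
\end{proof}

\section{Totients of nonabelian chief factors}\label{totients}

In this section $N\cong T^n$ is a nonabelian minimal normal subgroup of a finite group $L$, and $P=P_{L,N}$. Every element of $\supp P$ divides $|T|^n$, so $\deg_tP\le nv_t(|T|)$ for each prime $t$.

\subsection{The Boolean interval above a Borel subgroup}
Let $T$ be of Lie type in characteristic $p$, with Borel subgroup $B$, and put $W=P^{(p)}$.

\begin{lemma}\label{borel}
A useful supplement $H$ of index prime to $p$ is of product type, and $H\cap T$ is parabolic. Moreover $|T:B|^n\in\supp W$. If $W$ has only one nonconstant term, then $T$ is one of $L_2(q)$, $U_3(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$, $L_3(q)$, $Sp_4(2^a)$, $G_2(3^a)$.
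\end{lemma}
\begin{proof}
Let $M\ge H$ be maximal. It is of product type, and $K=M\cap T$ contains a Sylow $p$-subgroup. So $K$ lies in a proper parabolic subgroup and $O_p(K)\ne1$. By the Borel--Tits theorem and Lemma \ref{supp}(2), $K$ is parabolic. Hence $H\cap T$, an intersection of parabolic subgroups with a common Sylow $p$-subgroup, is parabolic.

So the useful supplements of index $|T:B|^n$ are conjugate to the normalizer $H_0$ of a Borel subgroup of $N$. The interval $[H_0,L]$ is isomorphic to the lattice of $H_0$-invariant parabolic subgroups of $N$ above that Borel subgroup. It is Boolean, and its atoms correspond to the orbits of $H_0$ on the simple reflections. Thus $\mu(H_0,L)=\pm1$, and the coefficient of $|T:B|^{-ns}$ is nonzero.

The least index of a proper supplement which is prime to $p$ also lies in $\supp W$. If $W$ has one nonconstant term, then $H_0$ is therefore maximal. So $\mathrm{Aut}(T)$ is transitive on the simple reflections of $T$, which gives the list.
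\end{proof}

\begin{lemma}\label{cofactor}
Suppose that $T$ has a top prime $r$ and that $P$ is split. Then $P=WP^{(r)}$, and $T$ has a proper subgroup of order divisible by $|T:B|$.
\end{lemma}
\begin{proof}
Every $u>1$ in $\supp W$ has $v_r(u)=nv_r(|T|)$. So if $P=Wg$, then $\deg_rg=0$. Since $W^{(r)}=1$, we get $g=P^{(r)}$. By Lemma \ref{supp}, $\supp g$ contains some $|T:K|^n$ with $K<T$. Comparing degrees in each variable, $|T:B|\cdot|T:K|$ divides $|T|$.
\end{proof}

\begin{lemma}\label{ltwo}
If $T=L_2(q)$ with $q\ge16$ has a top prime $r\ge5$, then $P$ is not split.
\end{lemma}
\begin{proof}
Let $\epsilon=\gcd(2,q-1)$. We use Dickson's list of subgroups. A proper subgroup of order divisible by $r$ has order at most $\max(2(q+1)/\epsilon,60)$. The dihedral subgroup $K_0$ of order $2(q-1)/\epsilon$ is maximal and stable, and has index $q(q+1)/2$. This index is prime to some $t\in\pi(T)$: take an odd prime dividing $q-1$, or $t=2$ if there is none.

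Let $H$ be a useful supplement whose index $u$ is least among those prime to $t$ and divisible by $pr$. By Lemma \ref{supp}, $H$ exists, is of product type, and $|H\cap T|\ge|K_0|$. Suppose that $H$ is not maximal. Then each maximal overgroup has index prime to $r$ or to $p$. In the first case $|H\cap T|\le\max(2(q+1)/\epsilon,60)/5<|K_0|$, which is false. So $H\cap T$ lies in two distinct Borel subgroups and has order at most $(q-1)/\epsilon$, which is false as well. Hence $u\in\supp P$.

If $P$ is split, then $P=(1-c(q+1)^{-ns})P^{(r)}$ by Lemmas \ref{borel} and \ref{cofactor}. As $pr$ divides $u$, we get $u=(q+1)^n|T:K|^n$ for some $K<T$. Then $|T:K|\le q/2$, whereas the minimal degree of $T$ is $q+1$.
\end{proof}

\begin{proposition}\label{lie}
If $T\notin\cX$ and $P$ is split, then $P=F(ns)$, where $F$ is supported on divisors of $|T|$ and has an irreducible factor which is not a binomial.
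\end{proposition}
\begin{proof}
The group $T$ is of Lie type and has a top prime $r$. The form of $P$ follows from Lemmas \ref{cofactor} and \ref{supp}(4). Suppose that $F$ is a product of binomials. Then so is $W$, and we write $W=\prod W_b$, with $W_b\ne1$ a polynomial in $b^{-s}$ and with distinct integers $b$ which are not perfect powers. The series $\log W_b$ have disjoint supports, so the least nonconstant term of each $W_b$ occurs in $\log W$. Its degree in $x_r$ is then at least $\deg_rW$. So there is only one $b$. All the nonconstant terms of $W$ have the same positive degree in $x_r$, so there is only one of them.

Thus $T$ is in the list of Lemma \ref{borel}. If $T=L_2(q)$, then $a\ge2$, $q\ge16$ and $r\ge5$, contradicting Lemma \ref{ltwo}. In the other cases, the maximal subgroups of order divisible by $r$ are among the following \cite[Chapter 8]{bhr}.
\begin{itemize}
\item In $L_3(q)$: a Singer normalizer, a unitary subgroup over $\mathbb F_{\sqrt q}$, and $L_2(7)$. Here $|T:B|=(q+1)(q^2+q+1)$ and $q\ne2,4$.
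\item In $U_3(q)$: a Singer normalizer and $L_2(7)$. Here $|T:B|=q^3+1$ and $q\ne3,5$.
\item In ${}^2B_2(q)$ and ${}^2G_2(q)$: subgroups of order $4(q\pm\sqrt{2q}+1)$ and $6(q\pm\sqrt{3q}+1)$. Here $|T:B|=q^2+1$ and $q^3+1$ respectively.
\item In $Sp_4(q)$: $SL_2(q^2).2$ and ${}^2B_2(q)$. Here $|T:B|=(q+1)^2(q^2+1)$.
\item In $G_2(q)$: $SU_3(q).2$, ${}^2G_2(q)$ and, for $q=3$, $L_2(13)$ and $2^3.L_3(2)$. Here $|T:B|=(q+1)^2(q^4+q^2+1)$.
\end{itemize}
None has order divisible by $|T:B|$. This contradicts Lemma \ref{cofactor}.
\end{proof}

\subsection{The class $\cX$}

\begin{lemma}\label{alt}
If $T=A_m$ with $m$ large enough, then $P$ is not split.
\end{lemma}
\begin{proof}
Let $t$ be a prime with $m/2<t\le m-3$. If $M$ is a maximal supplement of index prime to $t$, then $M\cap T$ contains a $t$-cycle. So it is intransitive, and it is the full stabilizer of its longest orbit by Lemma \ref{supp}(2). Hence the useful supplements of index prime to $t$ meet $T$ in the even part of a Young subgroup with a part of size at least $t$. For another prime $t'\in(m/2,m-3]$ it follows that
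$$\deg_{t'}P^{(t)}=0\ \text{ if }t'<t,\qquad \deg_{t'}P^{(t)}=n\ \text{ if }t'>t.$$
Indeed, in the second case the least such index divisible by $t'$ is $\binom m{t'-1}^n$, and it is attained only by maximal supplements.

Now take three primes $t_1<t_2<t_3$ in $(m/2,m-3]$, and suppose that $P=P^{(t_2)}g$. Then $\deg_{t_3}g=0$. Setting $x_{t_3}=0$ gives $g\,(P^{(t_3)})^{(t_2)}=P^{(t_3)}$, so $g=1$. Thus $P$ does not involve $x_{t_2}$, although $P^{(t_1)}$ does.
\end{proof}

For $T\in\cX$, the largest prime $r\in\pi(T)$ divides $|T|$ only once.

\begin{lemma}\label{table}
Let $T\in\cX$ and $r=\max\pi(T)$. There is a stable $r'$-subgroup $K_0$, containing a nontrivial Sylow subgroup of $T$, with the following property. If $K$ is an $r'$-subgroup of a stable proper subgroup of order divisible by $r$, then $|K|<|K_0|$.
\end{lemma}
\begin{proof}
For $L_2(p)$, take $K_0$ dihedral of order $p+1$. The subgroups $K$ have order at most $(p-1)/2$.

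For $A_m$ with $m\ge11$, there is a prime $t$ with $m/2<t<r$. Let $K_0$ be the stabilizer of a set of size $k=m-r+1$. It contains a Sylow $t$-subgroup, and $k+1\le m/2$. By \cite[Theorem 5.2A]{dm}, a subgroup of index less than $\binom m{k+1}$ either lies between the pointwise and setwise stabilizers of a set of size at most $k$, or is the full stabilizer of a partition into two halves. So an $r'$-subgroup of order at least $|K_0|$ is maximal in $T$, and cannot be one of the $K$.

For the other groups we use the maximal subgroups given in \cite{atlas,bhr,wil}. Let $d$ be the minimal degree of $T$, so that $|T:K|\ge rd$. A subgroup $K_0$ of index $d$ works for $A_7$, $U_3(3)$, $Sp_6(2)$, and for the sporadic groups absent from the table below.
$$\begin{array}{l|r|r|l|r}
T&r&d&K_0&|T:K_0|\\ \hline
A_6&5&6&3^2{:}4&10\\
A_8&7&8&S_6&28\\
A_9\ (*)&7&9&(A_6\times3){:}2&84\\
A_{10}\ (*)&7&10&(A_5\times A_5){:}4&126\\
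L_2(8)&7&9&D_{18}&28\\
L_3(4)&7&21&\text{Borel}&105\\
U_3(5)&7&50&\text{Borel}&126\\
L_6(2)&31&63&2^9{:}(L_3(2)\times L_3(2))&1395\\
\Omega_8^+(2)\ (*)&7&120&2^{1+8}{:}(S_3\times S_3\times S_3)&1575\\
{}^2F_4(2)'&13&1600&2.[2^8].5.4&1755\\
M_{12}&11&12&M_{10}{:}2&66\\
M_{24}&23&24&M_{22}{:}2&276\\
J_2&7&100&3.A_6.2&280\\
HS\ (*)&11&100&S_8&1100\\
Suz&13&1782&3.U_4(3).2&22880\\
He&17&2058&2^2.L_3(4).S_3&8330\\
Co_1&23&98280&3.Suz.2&1545600\\
O'N&31&122760&J_1&2624832
\end{array}$$
In the unstarred rows $|T:K_0|<rd$. In the starred rows $|T:K_0|<2rd$, and the proper subgroups of index at most $|T:K_0|/r$ are, in order, $A_8$; $A_9$; $Sp_6(2)$ and $2^6{:}A_8$; $M_{22}$. None of these has a subgroup of index $r$.

The class of $K_0$ is invariant under $\mathrm{Aut}(T)$, except for $T=M_{12}$. If $N_L(T)$ induces an outer automorphism of $M_{12}$, take $K_0=2\times S_5$ instead. The subgroups $M_{11}$ are then not stable, so $|K|\le|L_2(11)|/11=60$.
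\end{proof}

\begin{proposition}\label{sign}
Let $T\in\cX$ and $r=\max\pi(T)$. If $P$ is split, then $P=F(ns)$ with $F$ supported on divisors of $|T|$. Moreover $\supp F$ contains a multiple of $r$, and the least one has a negative coefficient.
\end{proposition}
\begin{proof}
Take $K_0$ as in Lemma \ref{table}, containing a Sylow $t$-subgroup with $t\in\pi(T)$. It lies in a maximal supplement of product type. The index of this supplement is prime to $t$, and is divisible by $r$ by Lemma \ref{table}.

Let $H$ be a useful supplement whose index $u$ is least among those prime to $t$ and divisible by $r$. Then $H\cap T$ is an $r'$-group of order at least $|K_0|$. If $H$ were properly contained in a maximal supplement $M$, then $|M\cap T|$ would be divisible by $r$, contradicting Lemma \ref{table}. So $u$ is the least multiple of $r$ in $\supp P^{(t)}$, its coefficient is negative, and $\deg_rP^{(t)}=n$.

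Write $P=P^{(t)}g$. Then $\deg_rg=0$, so $g=P^{(r)}/(P^{(r)})^{(t)}$. By Lemma \ref{supp}(4), both $g$ and $P^{(t)}$ are polynomials in the $n$th powers of the variables. Finally, $P$ and $P^{(t)}$ have the same least term divisible by $x_r$.
\end{proof}

\subsection{Subgroups whose index has prescribed prime divisors}
The \emph{natural action} of $A_m$, or of $L_2(p)$ with $m=p+1$, is its usual $2$-transitive action of degree $m$.

\begin{proposition}\label{smooth}
For each finite set of primes $\rho$, there is a finite set $\cE(\rho)$ of nonabelian simple groups with the following property. If $T\notin\cE(\rho)$ and $K<T$ has index a $\rho$-number, then $T=A_m$ or $T=L_2(p)$ with $p\notin\rho$ prime, and $K$ fixes exactly one point of the natural action.
\end{proposition}
\begin{proof}
We consider three cases.

\smallskip\noindent\emph{Case 1: $T=A_m$ with $m$ large.}
Choose a prime $t\notin\rho$ with $m/2<t\le m-4$. Then $K$ contains a $t$-cycle, so is intransitive. Suppose that it preserves a set of size $k$ with $2\le k\le m/2$. Then $\binom mk$ is a $\rho$-number. Each prime power dividing $\binom mk$ is at most $m$, so $\binom mk\le m^{|\rho|}$ and $k\le|\rho|$. Hence the prime factors of $m(m-1)$ are bounded, which bounds $m$ by Siegel's theorem. So $K$ has orbits of sizes $1$ and $m-1$.

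\smallskip\noindent\emph{Case 2: $T$ is of Lie type in characteristic $p\notin\rho$.}
Here $K$ lies in a proper parabolic subgroup, so all the top primes are in $\rho$. This bounds $e$. Every prime factor of the cyclotomic value $\Phi_e(p)$ divides $e$ or is a top prime. So for $e\ge3$, Siegel's theorem bounds $p$. If $e=2$, then $T=L_2(p)$ and $K$ lies between a Sylow $p$-subgroup and its normalizer.

\smallskip\noindent\emph{Case 3: $T$ is of Lie type in characteristic $p\in\rho$.}
We may assume $K$ maximal. Let $l$ be the rank of the ambient algebraic group. For fixed $t\neq p$, the $t$-part of $p^j-1$ is $O(j)$. So the order formulas give
\begin{equation}\label{small}
|T:K|_{p'}\le(2al)^{O(l)},
\end{equation}
with a constant depending only on $\rho$.

We first bound the dimension $d$ of a classical group $T$. Put $\delta=1$ for linear and unitary groups and $\delta=1/2$ otherwise, so that $|T|_{p'}=q^{\delta d^2/2+O(d)}$. By Aschbacher's theorem \cite{kl} and Liebeck's theorem \cite{lie}, either $K$ is in one of the geometric classes $\mathcal C_1,\dots,\mathcal C_8$, or $|K|\le\max(q^{6d},(d+2)!)$. Suppose that $K$ is neither in $\mathcal C_1$ nor an orthogonal subgroup of a symplectic group. Then the structures in \cite[Tables 3.5.A--F]{kl} give $|K|_{p'}\le q^{\delta d^2/4+O(d\log d)}$, and \eqref{small} bounds $d$.

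In the excluded cases, for large $d$, the index is divisible by a prime modulo which $q$ has some order $j\ge(d-1)/2$. This prime exceeds $j$, so $d$ is bounded again. For a parabolic subgroup, take a top prime. For the others, use Zsigmondy's theorem with the following values of $j$, where $k\le d/2$ is the dimension of the nondegenerate or nonsingular subspace stabilized:
\begin{itemize}
\item $j=d$ for symplectic groups, and $j\in\{d/2,d,2d\}$ for unitary groups;
\item $j=2\lfloor(d-1)/2\rfloor$ for orthogonal groups with $k\ge3$;
\item $j\in\{\lfloor d/2\rfloor,2\lfloor d/2\rfloor\}$ for orthogonal groups with $k\le2$, and for $O_d^\pm(q)<Sp_d(q)$.
\end{itemize}

So $l$ is bounded. Let $C$ denote various constants depending only on $\rho$. We claim that
\begin{equation}\label{half}
|T:K|_p\le C\,|T:K|_{p'}.
\end{equation}
This is clear if $K$ is parabolic. Otherwise $O_p(K)=1$ by the Borel--Tits theorem. The group $K$ is linear of bounded degree in characteristic $p$. By Larsen and Pink \cite[Theorem 0.2]{lp}, it has normal subgroups $K_2\le K_1$ such that $|K:K_1|\le C$, $K_2$ is an abelian $p'$-group, and $K_1/K_2$ is a direct product of simple groups $Y_j$ of Lie type in characteristic $p$. The number and the ranks of the $Y_j$ are bounded, because for $t\ne p$ the $t$-subgroups of $K$ are monomial, hence of bounded sectional rank.

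Let $Y\le K_1$ be the preimage of a product of Cartan subgroups of the $Y_j$. By the Bruhat decomposition, a Borel subgroup of $Y_j$ has index at most $C|Y_j|_p$. So $|K|_{p'}\le C|K|_p|Y|$. The $p'$-group $Y$ has an abelian subgroup of bounded index, by the same theorem. This subgroup normalizes a Frobenius-stable maximal torus \cite[II.5.16]{ss}, and the orders of the finite maximal tori agree up to a bounded factor. So $|Y|\le C|B|_{p'}$. As $|T|_{p'}\ge|T|_p|B|_{p'}$, we obtain \eqref{half}.

By \eqref{small} and \eqref{half}, $|T:K|\le(2a)^C$. But the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{kl} give $|T:K|\ge(q-1)/2$, with finitely many exceptions. So $a$ is bounded.
\end{proof}

We enlarge $\cE(\rho)$ to contain $A_5$, $A_6$ and $L_2(p)$ for $p\le11$. Taking $K=1$ shows that it contains every nonabelian simple $\rho$-group.

\begin{corollary}\label{generic}
Suppose that $T\notin\cE(\rho)$ and that some proper supplement has index a $\rho$-number. Then $T$ has a natural action, whose degree $m$ is a $\rho$-number, and:
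\begin{itemize}
\item[(1)] $P^\rho=1-c\,m^{-ns}$ with $c>0$;
\item[(2)] a supplement contained in two maximal supplements whose indices are $\rho$-numbers has index divisible by $(m(m-1))^n$;
\item[(3)] there is a maximal supplement of index $\binom m2^n$, and this is not a $\rho$-number.
\end{itemize}
\end{corollary}
\begin{proof}
As $|T|$ is not a $\rho$-number, a maximal supplement whose index is a $\rho$-number is of product type. By Proposition \ref{smooth} and Lemma \ref{supp}(2), it meets $T$ in a point stabilizer. Then (2) follows by $2$-transitivity. The stabilizer of an unordered pair is maximal and stable, and fixes no point. This gives (3), by Lemma \ref{supp}(3) and Proposition \ref{smooth}. Finally (1) follows from (2) and (3).
\end{proof}

\section{Proof of the main theorem}\label{proof}

We may assume $G$ infinite. Choose open normal subgroups $G=G_0>G_1>\cdots$ with trivial intersection, such that $N_i=G_i/G_{i+1}$ is minimal normal in $L_i=G/G_{i+1}$. Write $N_i\cong T_i^{n_i}$ with $T_i$ simple, possibly abelian, and put $P_i=P_{L_i,N_i}$. Gasch\"utz's identity $P_L=P_{L/N}P_{L,N}$ (see \cite{gas,br,dl1}) gives
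$$P_G=\prod_iP_i.$$
Let $I=\{i:P_i\ne1\}$, the set of $i$ such that $N_i$ has a proper supplement. It contains every $i$ with $T_i$ nonabelian. Proper supplements for different $i$ lift to different open subgroups of $G$. So each pair $(T_i,n_i)$ occurs for finitely many $i\in I$. Every maximal open subgroup is such a lift, so it suffices to prove that $I$ is finite.

Assume that $P_G=U/V$ with normalized polynomials $U,V$. Fix a finite set of primes $\pi\supseteq\{2,3,5\}$ covering all the variables of $U$ and $V$. Then $P_G=P_G^\pi$.

\subsection{New primes}
For a finite set of primes $\rho\supseteq\pi$, put
$$\rho^+=\bigcup_{T\in\cE(\rho)}\pi(T)\setminus\rho .$$
Let $\mathcal I$ be the set of indices of all the useful supplements of all the $N_i$.

\begin{lemma}\label{layer}
If $u\in\mathcal I$ is not a $\rho$-number, then it is divisible by a prime of $\rho^+$.
\end{lemma}
\begin{proof}
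We may assume that every proper divisor of $u$ in $\mathcal I$ is a $\rho$-number. Then $u$ is not a product of two or more elements of $\mathcal I$. So $a_u(G)$ is the sum of the $\mu(H,L_i)$ over all $i$ and all useful supplements $H$ of index $u$. As $a_u(G)=0$, some such $H$ is not maximal. The corresponding $T_i$ is nonabelian, and $H$ lies in at least two maximal supplements, whose indices are $\rho$-numbers.

If $T_i\notin\cE(\rho)$, then by Corollary \ref{generic}, $\binom m2^{n_i}$ is a proper divisor of $u$ in $\mathcal I$ which is not a $\rho$-number. This is a contradiction. So $T_i\in\cE(\rho)$, and $u$ divides $|T_i|^{n_i}$.
\end{proof}

\begin{corollary}\label{congruence}
If $T_i\notin\cE(\rho)$ is nonabelian and $P_i^\rho\ne1$, then its natural degree $m$ is congruent to $1$ modulo a prime of $\rho^+$. In particular, only finitely many groups $L_2(p)$ with $p+1$ a $\rho$-number occur among the $T_i$.
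\end{corollary}
\begin{proof}
By Corollary \ref{generic} and Lemma \ref{layer}, a prime of $\rho^+$ divides $\binom m2$, and it cannot divide $m$. For $T_i=L_2(p)$ with $p+1$ a $\rho$-number, we have $P_i^\rho\neq1$ by Lemma \ref{borel}, and $m-1=p$.
\end{proof}

\subsection{Almost all the totients are split}

\begin{proposition}\label{allsplit}
The polynomial $P_i$ is split for almost all $i$.
\end{proposition}
\begin{proof}
Fix a finite set of primes $\rho\supseteq\pi$ and $r\in\rho$. Let $z=x_r$, let $\cR$ be the polynomial ring in the other variables of $\rho$, and let $\KK$ be its fraction field. Let $J$ be the set of $i$ with $T_i\in\cE(\rho)$ and $r\in\pi(T_i)$, and put $Q_i=P_i^\rho\in\cR[z]$. Then
\begin{equation}\label{identity}
VP_G^{(r)}\cdot E\cdot\prod_{i\in J}\frac{Q_i}{Q_i(0)}=U,\qquad\text{where}\quad E=\prod_{i\notin J}\frac{Q_i}{Q_i(0)} .
\end{equation}
For $i\in J$, Lemma \ref{supp}(1) gives $Q_i\equiv Q_i(0)\pmod{z^{\lceil n_i/2\rceil}}$. By Lemmas \ref{supp}(4) and \ref{dilate}, the irreducible factors of $Q_i(0)$ have multiplicity at most $\log_2|T_i|$. Since $\cE(\rho)$ is finite, conditions (1) and (2) of Lemma \ref{disc} hold. As $P_G^{(r)}\in\KK$, identity \eqref{identity} also shows that $E\in\KK[[z]]$.

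\smallskip\noindent\emph{Step 1: $E\in\cR[[z]]$.}
By Corollary \ref{generic}, $E$ is a product of binomials $1-c\,m^{-n_is}$. Here $m=r$, or $m$ is the natural degree of some $T_i\notin\cE(\rho)$ with $P_i^\rho\neq1$. So $\log E$ is supported on powers of such integers $m$.

Suppose that for some $k\ge1$, the coefficient of $z^k$ in $\log E$ is not a polynomial. It is rational. By Lemma \ref{line}, there are $\rho$-numbers $u$ and $w>1$ with $v_r(u)=k$, $r\nmid w$, and $uw^j\in\supp\log E$ for all $j\ge0$. Replacing $u$ by $uw$, we may assume that $u$ is not a power of $r$. Then $uw^j=m_j^{k_j}$, where $m_j$ is a natural degree as above. Since $k_j$ divides $k$, we have $m_j\to\infty$.

Put $\sigma=\rho\cup\pi(u-1)$, and take $j$ a large multiple of $\prod_{t\in\sigma^+}(t-1)$. For every $t\in\sigma^+$ we get $uw^j\equiv u\not\equiv1\pmod t$. On the other hand, the group of degree $m_j$ is not in $\cE(\sigma)$ for large $j$. By Corollary \ref{congruence} applied to $\sigma$, we have $m_j\equiv1$, so $uw^j\equiv1$, modulo some $t\in\sigma^+$. This is a contradiction. Thus $\log E$, and hence $E$, lies in $\cR[[z]]$.

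\smallskip\noindent\emph{Step 2: counting factors.}
Call a normalized irreducible polynomial $f$ \emph{mixed} if $f^{(r)}\notin\{1,f\}$ for some prime $r$. Suppose that such an $f$ divides $P_{i_1},\dots,P_{i_k}$ for distinct indices. The $T_{i_j}$ are nonabelian and their orders are divisible by $r$. Choose $\rho$ containing all the $\pi(T_{i_j})$. Then $i_j\in J$ and $Q_{i_j}=P_{i_j}$. By Step 1, Lemma \ref{disc} applies to \eqref{identity}, so $f^k$ divides $U$ by Gauss's lemma. Hence only finitely many $P_i$ have a mixed factor, and all the others are split.
\end{proof}

\subsection{Finitely many composition factors}

\begin{proposition}\label{reduce}
Almost all the nonabelian $T_i$ are in $\cX$, and the $T_i$ fall into finitely many isomorphism classes.
\end{proposition}
\begin{proof}
Let $I_0$ be the cofinite set of $i\in I$ with $P_i$ split. For $i\in I_0$, we have $P_i=F_i(n_is)$ with $F_i$ supported on divisors of $|T_i|$. This is clear if $T_i$ is abelian, and follows from Propositions \ref{lie} and \ref{sign} otherwise.

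Among the $T_i$ with $i\in I_0$, there are finitely many alternating groups by Lemma \ref{alt}. There are finitely many groups $L_2(p)$ too: by Lemma \ref{ltwo}, either $p\le13$ or $p+1$ is a $\{2,3\}$-number, and Corollary \ref{congruence} applies. So finitely many members of $\cX$ occur.

Let $\rho\supseteq\pi$ be finite. By Corollary \ref{generic}, the $T_i$ with $i\in I_0$ and $P_i^\rho\ne1$ now fall into finitely many isomorphism classes. So Proposition \ref{binomial} applies to the irreducible factors of the $F_i^\rho$, through the identity
$$\Big(V\prod_{i\in I\setminus I_0}P_i^\rho\Big)\prod_{i\in I_0}F_i^\rho(n_is)=U.$$
Let $i\in I_0$ with $T_i\notin\cX$ nonabelian. By Proposition \ref{lie}, $F_i$ has an irreducible factor $F$ which is not a binomial. Taking $\rho=\pi\cup\pi(T_i)$, we see that $F(n_is)$ has an irreducible factor dividing $U$. By Lemma \ref{dilate}, $F$ involves only the primes of $\pi$, so $F$ divides $F_i^\pi$. Taking $\rho=\pi$, we see that this happens for finitely many $i$.

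It remains to consider the abelian $T_i$. Let $t\notin\pi$ be a prime not dividing the order of any nonabelian $T_i$. Then $1=P_G^{\{t\}}=\prod_{T_i\cong C_t}(1-c_it^{-n_is})$ with $c_i\ge0$, so all these $c_i$ vanish. But if $C_t$ occurs, then the first $N_i$ of order divisible by $t$ has a complement, by the Schur--Zassenhaus theorem. So $C_t$ does not occur.
\end{proof}

\begin{lemma}\label{exponents}
There is a finite set of primes $\tau$ such that every $n_i$ is a $\tau$-number.
\end{lemma}
\begin{proof}
By Proposition \ref{reduce}, all the $L_i$ are $\rho$-groups for one finite set $\rho$. Let $\tau$ be the set of primes not exceeding the largest order of a simple $\rho$-group, which exists by Proposition \ref{smooth}. If $T_i$ is nonabelian, then $n_i$ divides $|L_i|$.

We claim that an irreducible projective representation of a finite $\rho$-group $L$, over any algebraically closed field, has degree a $\tau$-number. For $L$ simple the degree is at most $|L|$. Otherwise take a normal subgroup $1<M<L$. By Clifford theory, the degree is the product of the index of an inertia group $Y$ and of the degrees of irreducible projective representations of $M$ and $Y/M$. The claim follows by induction.

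If $T_i\cong C_t$, then $n_i$ is the product of such a degree and of the degree over $\mathbb F_t$ of the corresponding character field. The latter divides Euler's function of $|L_i|$, which is a $\tau$-number.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Assume (1), and suppose that $I$ is infinite. Removing finitely many factors from $\prod_{i\in I}P_i$ preserves rationality. So by Propositions \ref{allsplit} and \ref{reduce}, we may assume that for all $i\in I$, the polynomial $P_i$ is split and $T_i$ is abelian or in $\cX$. We may also assume that each of the finitely many isomorphism classes of the $T_i$ occurs infinitely often.

Let $r$ be the largest prime dividing some $|T_i|$ with $i\in I$, and let $I_r$ be the infinite set of $i\in I$ with $r\in\pi(T_i)$. For $i\in I_r$, we have $r=\max\pi(T_i)$ and $r^2\nmid|T_i|$. Moreover $P_i=F_i(n_is)$ with $F_i$ supported on divisors of $|T_i|$, and the least multiple $w_i$ of $r$ in $\supp F_i$ has a negative coefficient $-c_i$. This is Proposition \ref{sign} if $T_i$ is nonabelian, and is clear if $T_i\cong C_r$. The $w_i$ take finitely many values. After removing finitely many more factors, their minimum $w$ is attained infinitely often.

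Put $\lambda(u)=\log u-v_r(u)\log w$. It is nonnegative on the support of every $P_i$ with $i\in I$, and it vanishes on a nonconstant term only when $w_i=w$ and this term is $-c_iw^{-n_is}$. By Lemma \ref{initial},
$$\prod_{i\in I_r,\ w_i=w}\big(1-c_i(w^{-s})^{n_i}\big)$$
is a rational function of $w^{-s}$. By Lemmas \ref{exponents} and \ref{positive}, this product is finite, a contradiction. Hence $I$ is finite, and $G$ has finitely many maximal open subgroups.
\end{proof}

\end{document}
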